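# When Does Feedback Increase Capacity? Undecidability, Non-Existence of Finite-Letter Formulas, and a Generic Converse to Shannon's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether feedback increases the capacity of a POST channel. This holds for fixed alphabets and positive transition probabilities, arbitrarily close to memoryless channels. The construction also shows that the capacity of indecomposable finite-state channels has no finite-letter formula. A variant does the same for the feedback capacity of unifilar channels. Finally, we prove a converse to Shannon's feedback theorem that holds outside a null set of finite-state channels. It implies that every strictly positive finite-state channel has a realization, with one extra state, near which feedback increases capacity almost everywhere.

## 1. Introduction

A finite-state channel (FSC) has finite alphabets $\mathcal X,\mathcal Y$, a finite state set $\mathcal S$, and a kernel $P(y,s'|x,s)$. Write $C$ and $C_f$ for its capacities without and with output feedback. Codes must work from every initial state.

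The channel is *strictly positive* if all $P(y,s'|x,s)>0$. It is *unifilar* if $s'$ is a function of $(s,x,y)$; we then write $Q_s(x,y)$ for the output law. It is a *POST channel* if $s'=y$, and a *positive POST channel* if also all $Q_s(x,y)>0$.

### Previous results

**When does feedback help?** We have $C=C_f$ for memoryless channels [1], additive-noise channels [2], and certain symmetric POST channels, though not for all POST channels [3]. Zhang, Chen and Wang [4] proved $C=C_f$ for all POST channels sufficiently close to a *surjective* memoryless channel. For equal alphabets, surjective means invertible with a capacity-achieving input of full support. They also gave a criterion consisting of one condition for each block length. They ask for the most general condition under which a POST channel has $C=C_f$. They also record the widespread belief that $C_f>C$ for a generic channel with memory.

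**Is there a formula?** The feedback capacity of POST channels has a single-letter formula [5]. Sabag, Permuter and Pfister [6] gave a single-letter "$Q$-graph" upper bound for unifilar channels, tight in all cases then solved. They suggested that FSCs may have a single-letter capacity expression, with or without feedback.

Over the class of all FSCs, capacity is uncomputable, which excludes certain kinds of formulas [7–10]. Majumdar [11] states an undecidability theorem for thresholds of $C_f$, using channels with an absorbing state. Uncomputability cannot settle the question for the capacity of indecomposable channels. Indeed, for such a channel with $d$ states, Gallager [12, Theorems 4.6.1, 4.6.4, 5.9.2] proved

$$C=\sup_n\frac{\max_P\min_s I(X^n;Y^n|s)-\log d}{n}=\inf_n\frac{\max_{P,s}I(X^n;Y^n|s)+\log d}{n},\tag{1}$$

and both sequences converge to $C$. So $C$ is continuous and computable on this class.

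### New results

A set $E\subseteq[0,1]$ is *effectively closed* if it is obtained by deleting a recursively enumerable list of open rational intervals.

**Theorem 1 (universality).** For every effectively closed $E$ there is an integer $q$ with the following property. For every $\delta>0$ there is a family $(Q^\tau)_{\tau\in[0,1]}$ of positive POST channels, with $q$ inputs, $q$ outputs and entries in $\mathbb Q(\tau)$, such that

$$C(Q^\tau)=C_f(Q^\tau)\iff\tau\in E.$$

All the matrices $Q^\tau_s$ are invertible and lie entrywise within $\delta$ of one surjective memoryless channel.

A *finite-letter formula* is a function of the channel entries whose graph is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$, with real constants allowed. This includes every expression built from arithmetic, entropies, auxiliary variables of bounded cardinality, constraints on them, and finitely many nested suprema and infima. The formula may depend arbitrarily on the alphabet sizes.

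**Theorem 2.** Each of the following holds for suitable fixed alphabets and state sets.

- **(a)** It is undecidable whether a positive POST channel with rational entries has $C_f>C$.
- **(b)** No finite-letter formula equals $C$ on the positive POST channels, or even on a dense subset of them.
- **(c)** No finite-letter formula equals $C_f$ on the strongly connected, indecomposable unifilar channels.

Part (a) shows that the question of [4] has no effective answer. Part (c) shows that $Q$-graphs of size bounded in terms of $|\mathcal X|,|\mathcal Y|,|\mathcal S|$ cannot always be tight.

For a strictly positive FSC, an input sequence $v\in\mathcal X^{\mathbb N}$, and a law $b$ of the initial state, put

$$\iota_v(b)=I(S_0;Y_1,Y_2,\dots).$$

Call the channel *separating* if $\iota_v$ and $\iota_{v'}$ are different functions whenever $v_1\ne v_1'$. An additive-noise channel, by contrast, has $\iota_v$ independent of $v$.

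**Theorem 3 (generic converse).** Let $|\mathcal X|,|\mathcal Y|\ge2$.

- **(a)** For each $d\ge2$, Lebesgue-almost every separating channel with $d$ states has $C_f>C$.
- **(b)** Every strictly positive FSC with $d\ge1$ states has a strictly positive realization with $d+1$ states and the same input–output law. It can be chosen so that, in a neighbourhood of it, the channels with $C_f>C$ form an open set of full measure.

Thus every FSC is a limit of channels on which feedback helps robustly. The stability found in [4] disappears once perturbations may involve a hidden state.

The alphabets in Theorems 1 and 2 are large, and we have not optimized them. We do not prove that almost every $d$-state channel is separating, which is why Theorem 3(b) uses an extra state.

## 2. Two constructions

The first is a parametrized form of the classical encoding of polynomials by automata [13]. For a word $w=a_1\cdots a_k$, write $A_w=A_{a_1}\cdots A_{a_k}$.

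**Lemma 1.** For every effectively closed $E$ there are finitely many rational stochastic $r\times r$ matrices $A_a$, $a\in\Sigma$, and a column $\beta\in\mathbb Q[\tau]^r$ with $\|\beta\|_\infty\le1$ on $[0,1]$, such that

$$\tau\in E\iff(A_w\beta(\tau))_1\ge0\ \text{ for all }w\in\Sigma^*.$$

*Proof.* Write $[0,1]\setminus E$ as the union of the sets $\{\tau:|n_1\tau-n_2|<n_3\}$ over a recursively enumerable set of triples of nonnegative integers. By the Davis–Putnam–Robinson–Matiyasevich theorem [14], these are exactly the triples that extend to a nonnegative integer zero $n=(n_1,\dots,n_k)$ of some integer polynomial $P$. Hence $\tau\in E$ if and only if

$$F_\tau(n)=(n_1\tau-n_2)^2+n_3^2\,(P(n)^2-1)\ge0\quad\text{for all }n\in\mathbb Z_{\ge0}^k.$$

Let $z(n)$ be the row of all monomials of degree at most $\deg_nF$, with the constant first. Then $z(0)=e_1$, and increasing $n_a$ by one multiplies $z(n)$ by a fixed nonnegative integer matrix. Divide these $k$ matrices by a common large integer, and add an absorbing state to make them stochastic. Let $\beta$ be a small positive rational multiple of the coefficient vector of $F_\tau$, extended by zero at the new state. ∎

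Whether feedback helps is tied to simulating the optimal output process without feedback [3, 4]. Our second construction makes that process uniform.

Take a strongly connected unifilar channel with all $Q_s(x,y)\ge\varepsilon>0$. Assume that some output $y^*$ always leads to one state $s^*$. The channel is then indecomposable.

Regard $\mathcal S,\mathcal X,\mathcal Y$ as cyclic groups, and put $J=(\mathcal S\times\mathcal X)\setminus\{(0,0)\}$. The *completion* of the channel has input $(x,u)$ and output $(y,u+Z)$, where $u,Z\in\mathcal Y^J$. The letter $y$ and the next state are generated as before. The coordinates $Z_{ij}\sim Q_{s+i}(x+j,\cdot)$ are drawn independently. Given any state and input, the output has the same entropy

$$H_0=\sum_{s,x}H(Q_s(x,\cdot)).$$

Put $R=|\mathcal S||\mathcal X|\log|\mathcal Y|-H_0$.

**Lemma 2.** The completion has $C\le C_f\le R$. It has $C=R$ if and only if, for every $n$, some random input without feedback makes the output $Y^n$ of the original channel uniform when started at $s^*$. The same equivalence holds for $C_f$ and inputs with feedback.

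*Proof.* Each capacity equals the limiting maximal output entropy per letter, starting from $s^*$, minus $H_0$. For $C$ this follows from (1). For $C_f$ it follows from the formula

$$C_f=\lim_n\frac1n\max\sum_{t\le n}I(X_t,S_{t-1};Y_t|Y^{t-1})$$

for strongly connected unifilar channels with known initial state [15, Theorem 1]. With feedback, both parties can learn the state by waiting for $y^*$. This gives the upper bound. The "if" statements follow by taking the $u$'s independent and uniform.

Conversely, suppose that the uniform law on $\mathcal Y^n$ is unattainable from $s^*$. The attainable laws form a compact set, so their entropies are at most $n\log|\mathcal Y|-c$ for some $c>0$. Condition on an output history of the completion whose last $y$-component is $y^*$. The next $n$ $y$-components have an attainable law, since the encoder can simulate any side outputs it uses. Each block of length $n$ after the first is preceded by $y^*$ with probability at least $\varepsilon$. So the capacity is at most $R-\varepsilon c/n$. ∎

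The completion of a positive POST channel is again a positive POST channel.

## 3. Proofs of Theorems 1 and 2

### Inverting a POST channel

Suppose that the matrices $Q_s$ are invertible of size $m$. Define

$$N_x(s,y)=Q_s^{-1}(y,x)/m.$$

As in [3, 4], the $n$-letter matrix $\prod_tQ_{y_{t-1}}(x_t,y_t)$ has inverse $\prod_tQ_{y_{t-1}}^{-1}(y_t,x_t)$. To check this, multiply them and sum over $y_n,y_{n-1},\dots,y_1$ in that order. Hence the unique *signed* input law that gives uniform output from state $s$ is

$$\pi_s(x_1\cdots x_n)=(N_{x_1}\cdots N_{x_n}\mathbf 1)(s).\tag{2}$$

We choose the $N_x$ to run the automaton of Lemma 1, and then recover $Q_s$.

### Proof of Theorem 1

Use the alphabet

$$\{\square,0,1,\dots,r\}\cup\{a^+,a^-:a\in\Sigma\cup\{*\}\},$$

and call its size $m$. Let $\gamma>0$ be a small rational. Put $p(0)=2\gamma$, $p(\square)=2/m-2\gamma$, and $p(x)=1/m$ otherwise. Define the positive stochastic matrix

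$$W(x,y)=\frac1m+\frac{1\{x=y\}-p(y)}{2m}.$$

Then $pW$ is uniform, and $zW=z/(2m)$ for every zero-sum $z$. So $W$ is invertible, and the matrices $N^0_x(s,y)=W^{-1}(y,x)/m$ satisfy

$$N_x^0(\mathbf 1+z)=(p(x)+2z(x))\mathbf 1\qquad\text{for zero-sum }z.$$

For $(h,u)\in\mathbb R\times\mathbb R^r$, let $F(h,u)=\mathbf 1+z$, where

$$z(0)=\gamma(h+u_1-1),\qquad z(i)=\gamma u_i\ \ (1\le i\le r),\qquad z(a^\pm)=0,$$

and $z(\square)$ makes the sum zero. Note that $F(1,0)=\mathbf 1$ and $F(2-h,-u)=2\cdot\mathbf 1-F(h,u)$. Put

$$\Phi_a(h,u)=(\gamma h,\gamma A_au)\quad(a\in\Sigma),\qquad\Phi_*(h,u)=(0,\gamma\beta(\tau)).$$

The span of the vectors $F(h,u)$ is complementary to the span of the unit vectors at the signed letters. So there is a unique linear map $B_a$ that kills those unit vectors and satisfies

$$B_aF(h,u)=\big(F(\Phi_a(h,u))-\mathbf 1\big)/m.$$

We have $B_a=O(\gamma)$ uniformly in $\tau$. Indeed, $\gamma h$ and $\gamma u$ are affine functions of $z$ with bounded coefficients, and $F-\mathbf 1$ supplies a further factor $\gamma$.

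Set $N_{a^\pm}=N^0_{a^\pm}\pm B_a$, and $N_x=N_x^0$ for the other letters. The matrices $G_s(y,x)=mN_x(s,y)$ equal $W^{-1}+O(\gamma)$. Their row sums are $1$, because the terms $\pm B_a$ cancel. For small $\gamma$, therefore,

$$Q_s=G_s^{-1}=W+O(\gamma)$$

is a positive stochastic matrix with entries in $\mathbb Q(\tau)$. By construction,

$$\begin{aligned}
N_{a^+}F(h,u)&=\tfrac1mF(\Phi_a(h,u)),\\
N_{a^-}F(h,u)&=\tfrac1mF\big((2,0)-\Phi_a(h,u)\big),\\
N_0F(h,u)&=2\gamma(h+u_1)\,F(1,0).
\end{aligned}$$

For $|h|,\|u\|_\infty\le2$ and small $\gamma$, the vector $F(h,u)$ is positive. Each remaining letter then maps it to a positive multiple of $F(1,0)$.

By induction, every point $(h,u)$ reached from $(1,0)$ is of one of two kinds:

- it satisfies $\|u\|_\infty\le h\le2$; or
- it equals $(0,\gamma^{|w|+1}A_w\beta)$ for some $w\in\Sigma^*$.

The only factor in (2) that can be negative is $h+u_1$, and it is nonnegative at points of the first kind. Conversely, the word $0\,a_1^+\cdots a_k^+\,{*^+}$ has weight of the same sign as $(A_{a_1\cdots a_k}\beta)_1$. Thus (2) is nonnegative on all words if and only if $\tau\in E$.

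The one-letter weights $\pi_s(x)$ are always positive. With feedback, drawing $X_t\sim\pi_{Y_{t-1}}$ makes the outputs independent and uniform. Let $Q^\tau$ be the completion of this channel, so that $q=m^{m^2}$. Lemma 2 gives

$$C_f(Q^\tau)=R(\tau)\ \text{ for all }\tau,\qquad C(Q^\tau)=R(\tau)\iff\tau\in E.\tag{3}$$

Each $Q^\tau_s$ is within $O(\gamma)$ of the memoryless channel $\widehat W$ obtained by completing $Q_s\equiv W$. Fourier transformation in the side coordinate splits $\widehat W$ into blocks. Each block is $W$ times a diagonal matrix whose entries are products of Fourier coefficients of rows of $W$. These coefficients have modulus at least $(1-2/m)/(2m)>0$.

So $\widehat W$ is invertible, even at $\gamma=0$, and hence so is $Q_s^\tau$ for small $\gamma$. The input $p\times\text{uniform}$ has full support and gives uniform output on $\widehat W$, so it achieves capacity. Thus $\widehat W$ is surjective. ∎

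### Proof of Theorem 2

**(a)** Let $E$ be obtained by deleting the intervals $|\tau-1/n|<1/(4n^2)$ for $n\ge1$ in the halting set. Feedback helps on the rational channel $Q^{1/n}$ exactly when $n$ is in that set.

**(b)** By Wilkie's theorem [16], every subset of $\mathbb R$ definable in $(\mathbb R,+,\cdot,<,\exp)$ is a finite union of points and intervals. Take $E=\{0\}\cup\{1/n:n\ge1\}$. The function $R(\tau)$ is definable. If $C$ were definable, then (3) would make $E$ definable, a contradiction.

Now suppose that a definable function $f$ agrees with $C$ on a dense set. By cell decomposition [17, Chapter 3], $f$ is continuous on a definable dense open set $U$. Since $C$ is continuous by (1), we have $f=C$ on $U$. The graph of $C$ is then the relative closure of the graph of $f|_U$, so $C$ is definable, again a contradiction.

**(c)** Use the same $E$ and its automaton. The channel has states $1,\dots,r$ and inputs $x=((x_a)_{a\in\Sigma},c)$, where each $x_a$ is a state and $c\in\{0,1\}$. Introduce the test functions

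$$g_{a,j}(s,x)=1\{x_a=j\}-A_a(s,j),\qquad g_0(s,x)=\beta_s(\tau)-c.$$

There is one output for each $a\in\Sigma$ and two for each test function, say $m$ in all.

- Output $a$ has probability $1/m$ and leads to state $x_a$.
- Output $(g,\pm)$ has probability $(1\pm g(s,x)/4)/m$ and leads to state $1$.

This channel satisfies the hypotheses of Lemma 2 with $s^*=1$.

Let $z$ be the law of the state given the output history. The next output is uniform exactly when all test functions have conditional mean zero. This means that $x_a\sim zA_a$ for every $a$, and $\Pr(c=1)=z\beta$. Since the probability of output $a$ is constant, observing it changes $z$ to $zA_a$.

Uniform output therefore forces $z=e_1A_w$ after the history $w\in\Sigma^*$, and hence $(A_w\beta)_1\ge0$. Conversely, if all these numbers are nonnegative, the required input laws exist after every history. So the completion has $C_f=R(\tau)$ exactly on $E$, and Wilkie's theorem applies as before. ∎

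## 4. Proof of Theorem 3

We show that $C=C_f$ forces certain analytic functions, one for each future input sequence, to touch a common value function from below. Their contact sets turn out to be so intertwined that two futures of the same past must have the same function, up to a linear term.

### 4.1. Notation and generic conditions

Let $d\ge2$ and $M_{xy}(s,s')=P(y,s'|x,s)\ge\varepsilon>0$. A channel is a point of the affine space $\mathbb A$ of real matrix tuples with $\sum_yM_{xy}\mathbf 1=\mathbf 1$ for each $x$.

For words $w,y$ of length $n$, put $M_{w,y}=M_{w_1y_1}\cdots M_{w_ny_n}$. Let $\Delta$ be the simplex of probability row vectors, and $\Delta_\varepsilon$ its part with all entries at least $\varepsilon$. Write $[b]=b/(b\mathbf 1)$ and $P_b^w(y)=bM_{w,y}\mathbf 1$. For $b,b'\in\Delta$,

$$bM_{xy}\ge\varepsilon\,b'M_{xy},\qquad[bM_{xy}]\in\Delta_\varepsilon.\tag{4}$$

By Birkhoff's contraction theorem [18, Chapter 3], the normalized rows of $M_{w,y}$ lie within $O(\rho^n)$ of each other, where $\rho=\rho(\varepsilon)<1$. The same holds for its normalized columns.

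**Lemma 3.** Almost every strictly positive channel has $C>0$, has all $M_{xy}$ invertible, and satisfies the following.

- **(G1)** For every $m$ there is $k$ such that, for each $w\in\mathcal X^k$, no nonzero homogeneous polynomial of degree $m$ vanishes at all the matrices $M_{w,y}$, $y\in\mathcal Y^k$.
- **(G2)** There is $k$ such that, whenever $w,w'\in\mathcal X^k$ have different last letters, the matrices $M_{w',y}M_{w,y}^{-1}$, $y\in\mathcal Y^k$, span all $d\times d$ matrices.

*Proof.* Invertibility is generic. Outside a null set, two constant inputs give different stationary one-letter output laws. Long runs of them can then be distinguished, so $C>0$.

For fixed $k$ and fixed words, (G1) and (G2) are full-rank conditions on matrices depending rationally on the channel. It therefore suffices to find one point of $\mathbb A$, not necessarily positive, at which each holds.

Let $0,1$ be two output letters and $\Pi$ the cyclic permutation matrix. Put $M_1^0=(I+e_{12})\Pi$ and $M_y^0=\Pi$ for $y\ne1$. By Perron–Frobenius, a common scaling and diagonal conjugation turn $M_{xy}=M_y^0$ into a point of $\mathbb A$. Neither operation affects (G1).

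Before this normalization, the sets of products of length $dj$ increase with $j$. Their union contains the monoid generated by the matrices $I+e_{i,i+1}$, with indices modulo $d$. Its Zariski closure contains the groups $\{I+te_{i,i+1}\}$, and hence $SL_d(\mathbb R)$. No nonzero homogeneous polynomial vanishes on $SL_d(\mathbb R)$. The polynomials of degree $m$ form a finite-dimensional space, so some $k=dj$ gives (G1).

For (G2), use the normalized $M_y^0$, and choose $U\ne0$ with $UM_1^0\mathbf 1=0$. Then $U$ is not scalar. Conjugation acts irreducibly on traceless matrices, so $I$ and the conjugates of $U$ span all matrices.

Apply (G1) in degree $d$ to linear functionals of $NU\operatorname{adj}N$. This gives $k$ such that $I$ and the matrices $M^0_zU(M_z^0)^{-1}$, $z\in\mathcal Y^{k-1}$, already span. Given $w,w'$, let $x'$ be the last letter of $w'$, and replace $M_{x'1}$ by $(I+tU)M_1^0$. We remain in $\mathbb A$. The matrices $\Gamma(y)=M_{w',y}M_{w,y}^{-1}$ satisfy

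$$\Gamma(y)=I+O(t),\qquad\big(\Gamma(z1)-\Gamma(z0)\big)/t=M_z^0U(M_z^0)^{-1}+O(t).$$

So they span for small $t\ne0$. ∎

Until Section 4.6, fix a channel as in Lemma 3 with **$C=C_f$**. We prove that it is not separating.

### 4.2. A Bellman inequality

A *strategy* $\sigma$ chooses each input as a function of the earlier outputs. Let $P_b^\sigma$ be its output law when $S_0\sim b$.

**Lemma 4.** There is a constant $K$ such that, for all $n$:

- **(U)** If a random variable $Z$, possibly correlated with $S_0$, determines the strategy, then $I(Z;Y^n)\le nC+K$.
- **(L)** Some random strategy $\sigma$, independent of $S_0$, has $I(\sigma;Y^n)\ge nC-K$ for every law of $S_0$.

*Proof.* For a law $p$ on strategies of length $n$, let $I_s(p)=I(\sigma;Y^n|S_0=s)$. The function $f_n(b)=\max_p\sum_sb(s)I_s(p)$ is convex. Let $a_n$ and $F_n$ be its minimum and maximum on $\Delta$. By the minimax theorem, $a_n=\max_p\min_sI_s(p)$.

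Apply (1) to the FSC whose input letters are strategies of length $n$. This gives $a_n\le nC_f+\log d$. Together with Fano's inequality it shows that, for every strictly positive channel,

$$C_f=\sup_n\,(a_n-\log d)/n.\tag{5}$$

Also $F_n\ge nC-\log d$ by (1).

Revealing $(X_1,Y_1,S_1)$ costs at most $c=\log(d|\mathcal X||\mathcal Y|)$. Given $(S_0,X_1,Y_1)$, the state $S_1$ is independent of $\sigma$ and has law in $\Delta_\varepsilon$. Every such law dominates $\varepsilon$ times a minimizer of $f_n$. By convexity,

$$F_n\le F_{n+1}\le c+\max_{\Delta_\varepsilon}f_n\le c+\varepsilon a_n+(1-\varepsilon)F_n.$$

So $F_n-a_n\le c/\varepsilon$, and both equal $nC+O(1)$. Conditioning on $S_0$ changes mutual information by at most $\log d$, which gives (U) and (L). ∎

For a two-sided stationary input $X$ without feedback, the information rate is

$$H(Y_1|Y_{\le0})-H(Y_1|X,Y_{\le0}).$$

It is affine and upper semicontinuous in the law of $X$. Its supremum is $C$, by (1) and concatenation of independent optimal blocks with a random phase. We may therefore fix an ergodic input attaining $C$.

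By positivity, at each step the channel can regenerate with a fixed probability, ignoring its previous state. Thus $(X,Y)$ is a factor of the product of $X$ with an i.i.d. process, and is ergodic.

Write $\eta=Y_{\le0}$, and $\eta_t$ for the output history at time $t$. Let $q_\eta$ be the conditional law of future outputs, restricted to the length required by the context. The *belief* $B_t$ is the law of $S_t$ given $(X,Y_{\le t})$. By contraction, it is a continuous function of $(X_{\le t},Y_{\le t})$.

We often use the following *replacement principle*. Given the input and the earlier outputs, every finite output word has positive probability. Hence almost sure statements about $(X,\eta)$ remain almost surely true after changing, or appending, finitely many outputs.

**Lemma 5.** There is a bounded function $V(b,\eta)$, uniformly Lipschitz in $b\in\Delta_\varepsilon$, such that for almost every $\eta$, all $b\in\Delta$, all $n$ and all $w\in\mathcal X^n$,

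$$V(b,\eta)\ge D(P_b^w\|q_\eta)-nC+\sum_yP_b^w(y)\,V([bM_{w,y}],\eta y).\tag{6}$$

Equality holds almost surely at $(b,w)=(B_0,X_1^n)$.

*Proof. Step 1.* Put $\bar b=\mathbb E[B_0|\eta]$. We claim that almost surely, for every strategy $\sigma$ of length $n$,

$$D(P_{\bar b}^\sigma\|q_\eta)\le nC+3K.\tag{7}$$

Suppose not. Since $q_\eta(y)\ge\varepsilon^n$, there are a strategy $\sigma$, numbers $D_0>nC+3K$ and $\alpha\in(0,1)$, and a set $\Omega$ of histories of positive probability on which

$$D\big(P_{\bar b}^\sigma\,\|\,\alpha P_{\bar b}^\sigma+(1-\alpha)q_\eta\big)>D_0.$$

Put $J_k(\eta)=I(X;Y_1^k|Y_{\le0}=\eta)$. Then $\mathbb EJ_k=kC$, and $J_k\le kC+K$ by (U).

Run the following scheme for $N$ steps after the stationary past. The encoder sends $X_1,X_2,\dots$ by default. Whenever $\eta_t\in\Omega$, $t\le N-n$, and no trial is in progress, it starts a *trial* of length $n$ by tossing a coin.

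- With probability $1-\alpha$, it continues to send $X$.
- With probability $\alpha$, the trial succeeds. It uses $\sigma$ for $n$ steps, and then an independent strategy from (L) for all the remaining time.

Let $T$ be the starting time of the successful trial, or $\infty$ if there is none. Let $Z$ consist of $X$ and all the added randomness.

Expand $I(Z;Y_1^N|\eta)$ by the chain rule, adding each coin to the conditioning when its trial ends. This can only lower the sum, because the coin is a function of $Z$ and the past outputs. Conditioning on failed coins does not change the law of $X$ and the state given the output history. The contributions are as follows.

- A step outside trials and before success contributes $J_1(\eta_t)$.
- A trial contributes at least $\alpha D_0+(1-\alpha)J_n(\eta_t)$. The first term comes from the information about the coin, and the second from the information about $X$ when the trial fails.
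- The time after the successful trial contributes at least $(N-T-n)C-K$.

The unmodified scheme has total $NC$. Relative to it, a success forfeits $J_{N-T}(\eta_T)\le(N-T)C+K$. Consequently

$$I(Z;Y_1^N|\eta)\ge NC+\Pr(T<\infty)\,(D_0-nC-2K).$$

By ergodicity, $\Pr(T<\infty)\to1$ as $N\to\infty$. This contradicts (U) and proves (7).

*Step 2.* Define $V_n(b,\eta)=\max_\sigma D(P_b^\sigma\|q_\eta)-nC$, the maximum being over strategies of length $n$. It is convex in $b$, and at least $-K$ by (L). Extend it homogeneously of degree one to nonnegative vectors. The chain rule gives, for $b\in\Delta$,

$$V_{n+1}(b,\eta)=\max_x\Big\{D(P_b^x\|q_\eta)-C+\sum_yV_n(bM_{xy},\eta y)\Big\}.\tag{8}$$

By (7) and (8), $\sum_yV_n(\bar bM_{xy},\eta y)\le3K+C$. By (4), $bM_{xy}$ is the sum of $\varepsilon\bar bM_{xy}$ and a nonnegative vector. These remainders have total mass $1-\varepsilon$ when summed over $y$. Hence the finite numbers $m_n=\operatorname{ess\,sup}_\eta\max_{b\in\Delta}V_n(b,\eta)$ satisfy

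$$m_{n+1}\le\log(1/\varepsilon)+\varepsilon(3K+C)+(1-\varepsilon)m_n.$$

So the $V_n$ are uniformly bounded on $\Delta$. Being convex, they are uniformly Lipschitz on $\Delta_\varepsilon$.

Put $V=\liminf V_n$. Then (8) gives (6) for $n=1$. At $(B_0,X_1)$ the two sides have equal expectations, by stationarity and because $\mathbb ED(P_{B_0}^{X_1}\|q_\eta)=C$. So equality holds there almost surely. Iteration gives all $n$. ∎

### 4.3. The belief remains uncertain

Write $h$ for entropy rate.

**Lemma 6.** We have $H(X_0|X_{>0},Y)=h(X)-C>0$.

*Proof.* Pinsker's formula gives

$$H(X_0|X_{>0},Y)=h(X,Y)-h(Y),\qquad H(Y_1|X,Y_{\le0})=h(X,Y)-h(X).$$

The stated equality follows.

Let $|V|\le K_1$, and choose $n$ with $nC\ge2K_1+1$. Write $P=P_{B_0}^{X_1^n}$. By Lemma 5, the function

$$\xi(y)=\log\frac{P(y)}{q_\eta(y)}-nC+V([B_0M_{X_1^n,y}],\eta y)-V(B_0,\eta)$$

has mean zero under $P$. Some $y$ has $\varepsilon^n\le P(y)\le q_\eta(y)$, and there $\xi(y)\le-1$. Hence some other $y$ has $\xi(y)\ge\varepsilon^n$.

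Choose such a word in each of $k$ successive blocks, using the replacement principle, and telescope. Almost surely, with $w=X_1^{kn}$, some $y\in\mathcal Y^{kn}$ satisfies

$$\log\frac{P_{B_0}^w(y)}{q_\eta(y)}\ge k(nC+\varepsilon^n)-2K_1.$$

On the other hand, (4) gives $q_\eta(y)\ge\varepsilon\Pr(X_1^{kn}=w|\eta)\,P_{B_0}^w(y)$ for every $y$. Therefore $H(X_1^{kn}|\eta)\ge k(nC+\varepsilon^n)-O(1)$, and $h(X)>C$. ∎

Let $\nu(v,\eta)$ be the law of $B_0$ given $X_{>0}=v$ and $Y_{\le0}=\eta$. Let $A(v,\eta)\subseteq\Delta_\varepsilon$ be its support. Almost surely $B_k\in A(X_{>k},\eta_k)$. The replacement principle therefore gives, for almost every $(wv,\eta)$ with $|w|=k$,

$$[A(wv,\eta)M_{w,y}]\subseteq A(v,\eta y)\qquad\text{for all }y\in\mathcal Y^k.\tag{9}$$

**Lemma 7.** Almost surely, $A(X_{>0},\eta)$ is infinite and spans $\mathbb R^d$.

*Proof.* Let $H(v,\eta)$ be the span of $A(v,\eta)$. By (9) and invertibility, its dimension cannot decrease with time. By stationarity and ergodicity it is constant, so

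$$H(wv,\eta)M_{w,y}=H(v,\eta y)\qquad\text{for all }y.$$

Take $k$ from (G2). By Lemma 6, with positive probability there are two words $w,w'$ with different last letters that both have positive conditional probability as values of $X_1^k$, given $(X_{>k},\eta)=(v,\eta)$. Then every matrix $M_{w',y}M_{w,y}^{-1}$ maps the nonzero space $H(w'v,\eta)$ into $H(wv,\eta)$. By (G2), the latter is $\mathbb R^d$.

In particular the support has at least two points. By (9), contraction and stationarity, it contains distinct points at distance $O(\rho^j)$ for every $j$. So it is infinite. ∎

### 4.4. Contact sets

Let $o\in\Delta$ be uniform. Under $P_o^v$, the likelihood columns $M_{v^n,Y^n}\mathbf 1/(oM_{v^n,Y^n}\mathbf 1)$ have mean $\mathbf 1$ and entries in $[\varepsilon,1/\varepsilon]$. By contraction they converge uniformly to a random column $L$. Put

$$\varphi_v(b)=\lim_nD(P_b^{v^n}\|P_o^{v^n})=\mathbb E\,[(bL)\log(bL)].$$

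The last expression is real-analytic on the positive cone. Each difference $\varphi_v-\varphi_{v'}$ is homogeneous of degree one. Since

$$\iota_v(b)=\sum_sb(s)\varphi_v(e_s)-\varphi_v(b),$$

we have $\iota_v=\iota_{v'}$ if and only if $\varphi_v-\varphi_{v'}$ is linear.

**Lemma 8.** If $(v,\eta)$ and $(v',\eta)$ lie outside a fixed null set, there is a linear function $\ell$ such that

$$\varphi_v-\varphi_{v'}\ge\ell\ \text{ on }A(v,\eta),\qquad\varphi_v-\varphi_{v'}\le\ell\ \text{ on }A(v',\eta).$$

*Proof.* Take $w=v^n$ in (6). The difference $D(P_b^w\|q_\eta)-D(P_b^w\|P_o^w)$ is linear in $b$. Replacing $[bM_{w,y}]$ by $[oM_{w,y}]$ inside $V$ makes the last sum linear in $b$, at a cost of $O(\rho^n)$. So the right side of (6) is $\varphi_v(b)+\ell_n(b)+o(1)$ uniformly on $\Delta$, with $\ell_n$ linear.

Equality in (6) holds $\nu(v,\eta)$-almost everywhere, hence on $A(v,\eta)$ by continuity. The $\ell_n$ are thus bounded above on $\Delta$ and bounded below at an interior point. They are therefore bounded. A limit point $\ell_v$ satisfies $V(\cdot,\eta)\ge\varphi_v+\ell_v$ on $\Delta$, with equality on $A(v,\eta)$. Take $\ell=\ell_{v'}-\ell_v$. ∎

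### 4.5. Rigidity

The next lemma says that magnifying a nonlinear analytic function produces a nonlinear rational function of bounded degree.

**Lemma 9.** Let $g$ be analytic, homogeneous of degree one and nonlinear on the positive cone, and let $b_*\in\Delta_\varepsilon$. There is an integer $m=m(g,b_*)$ with the following property.

Let $N_j$ be products of the $M_{xy}$ with lengths tending to infinity, and suppose $[b_jN_j]=b_*$ for some $b_j\in\Delta_\varepsilon$. Then, along a subsequence, there are $c_j>0$ and linear functions $\ell_j$ such that, uniformly on $\Delta$,

$$c_j\,g(bN_j)-\ell_j(b)\longrightarrow\Psi(b)=\frac{P(b)}{(bL)^{m-1}}.$$

Here $L$ is a positive column, $P$ is a homogeneous polynomial of degree $m$, and $\Psi$ is nonlinear.

*Proof.* For small zero-sum $z$, expand

$$g(b_*+z)=\text{affine}+\sum_{i\ge2}g_i(z)$$

into homogeneous polynomials. They are not all zero, since $g$ is nonlinear. By Hilbert's basis theorem, $g_2,\dots,g_m$ generate the ideal of all the $g_i$, for some $m$.

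Let $\mathfrak a$ be the ideal they generate in the Noetherian local ring of analytic germs, and $\mathfrak m$ the maximal ideal. By homogeneity, $g_i\in\mathfrak{ma}$ for $i>m$. The tail $\sum_{i>m}g_i$ therefore lies in $\mathfrak{ma}+\mathfrak m^N$ for every $N$. By Krull's intersection theorem it lies in $\mathfrak{ma}$. Thus

$$\Big|\sum_{i>m}g_i(z)\Big|=O\Big(|z|\sum_{i=2}^m|g_i(z)|\Big).\tag{10}$$

Rescale $N_j$ so that $L_j=N_j\mathbf 1$ satisfies $oL_j=1$. Then $L_j$ has entries in $[\varepsilon,1/\varepsilon]$. Put $\Gamma_j=N_j-L_jb_*$. We have $\Gamma_j\to0$ by contraction, and $b_j\Gamma_j=0$. Since $N_j$ is invertible, $b\mapsto b\Gamma_j$ maps $\mathbb R^d$ onto the zero-sum vectors. Hence

$$c_j^{-1}:=\sum_{i=2}^m\max_{b\in\Delta}|g_i(b\Gamma_j)|>0.$$

By homogeneity and (10),

$$g(bN_j)=\text{linear}+\sum_{i=2}^m\frac{g_i(b\Gamma_j)}{(bL_j)^{i-1}}+o(c_j^{-1}).$$

Pass to a subsequence along which $L_j\to L$, $b_j\to b_\infty$, and $c_jg_i(b\Gamma_j)\to p_i(b)$. The homogeneous polynomials $p_i$ are not all zero, and they are invariant under translation along $b_\infty$. The limit is $\Psi(b)=\sum_ip_i(b)/(bL)^{i-1}$.

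On the hyperplane $zL=0$, which is complementary to $b_\infty$,

$$\Psi(b_\infty+z)=\sum_{i=2}^mp_i(z)/(b_\infty L)^{i-1}.$$

This is a nonzero polynomial without constant or linear terms. So $\Psi$ is nonlinear. ∎

**Proof of Theorem 3(a).** Let $X'$ agree with $X$ at times $t\le0$. Given $(X_{\le0},\eta)$, draw its future as an independent copy of $X_{>0}$. Then $(X',\eta)$ has the same law as $(X,\eta)$.

Put $v=X_{>0}$, $v'=X'_{>0}$ and $g=\varphi_v-\varphi_{v'}$. Since $H(X_1|X_{\le0},\eta)=h(X)>0$, we have $v_1\ne v_1'$ with positive probability. It remains to prove that $g$ is almost surely linear.

*The conditional belief laws merge in the distant past.* Put

$$\nu_t=\nu(X_{>-t},\eta_{-t}),\qquad\nu_t'=\nu(X'_{>-t},\eta_{-t}).$$

Compare each with the law of $B_{-t}$ given $(X_{-t+1}^0,\eta_{-t})$, which is the same for $X$ and $X'$. By stationarity and martingale convergence, both weak distances tend to zero in probability. So the distance between $\nu_t$ and $\nu'_t$ tends to zero almost surely along a deterministic subsequence.

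Let $\mathcal N$ be the Borel set of laws on $\Delta$ with infinite, spanning support. By Lemma 7 and inner regularity, for every $\delta>0$ there is a compact $\mathcal K\subseteq\mathcal N$ with $\Pr(\nu_t\in\mathcal K)\ge1-\delta$ for all $t$. With probability at least $1-\delta$, this event occurs infinitely often along the subsequence. Since $\delta$ is arbitrary, almost surely there are $t_j\to\infty$ such that $\nu_{t_j}$ and $\nu'_{t_j}$ have a common limit $\nu_\infty\in\mathcal N$.

*Passing to the limit.* Fix such an outcome, and suppose that $g$ is nonlinear. Let $m=m(g,B_0)$, and take $k$ from (G1) for degree $m+d(m-1)$. After passing to a subsequence, the word $w=X_{-t_j+1}^{-t_j+k}$ is constant.

Let $N_j$ be the product of the $M_{X_tY_t}$ over $-t_j+k<t\le0$. Lemma 9 applies with $b_j=B_{-t_j+k}$, and gives a nonlinear limit $\Psi$.

Fix $y\in\mathcal Y^k$, and replace the outputs at times $-t_j+1,\dots,-t_j+k$ by $y$. Apply (9) and Lemma 8 to the modified history. They give linear functions $\lambda_j$ such that

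$$c_jg(bM_{w,y}N_j)-\ell_j(bM_{w,y})-\lambda_j(b)$$

is nonnegative on $\operatorname{supp}\nu_{t_j}$ and nonpositive on $\operatorname{supp}\nu'_{t_j}$.

Every point of $\operatorname{supp}\nu_\infty$ is a limit of points from each of these two sequences of supports. It follows that the $\lambda_j$ are bounded. Otherwise a normalized limit of them would be a nonzero linear function vanishing on the spanning set $\operatorname{supp}\nu_\infty$. Taking a convergent subsequence, we conclude that $b\mapsto\Psi(bM_{w,y})$ agrees with a linear function on $\operatorname{supp}\nu_\infty$.

*The contradiction.* Choose distinct points $u_0,\dots,u_d$ of this support, and a nontrivial linear relation $\sum_i\alpha_iu_i=0$. Then

$$\sum_{i=0}^d\alpha_i\Psi(u_iM)=0\tag{11}$$

for every $M=M_{w,y}$. Clearing denominators gives a homogeneous polynomial in $M$ of degree $m+d(m-1)$. By (G1), equation (11) is an identity of rational functions.

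Write $\Psi(b)=\tilde P(b)/(bL)^e$ in lowest terms. Since $\Psi$ is nonlinear and homogeneous of degree one, $e\ge1$. Choose $i$ with $\alpha_i\ne0$, and $z$ with $zL=0$ and $\tilde P(z)\ne0$. No two of the $u_l$ are proportional, so some matrix $M$ satisfies $u_iM=z$ and $u_lML\ne0$ for all $l\ne i$. Near this $M$, exactly one term of (11) is unbounded. This is a contradiction.

Thus $g$ is almost surely linear, and the channel is not separating. ∎

### 4.6. Proof of Theorem 3(b)

Let $P(y|x,1)$ be the output law in state $1$. Since $|\mathcal Y|\ge2$, we can choose numbers $c_{xy}\in(-1,1)$ with $\sum_yP(y|x,1)c_{xy}=0$ such that the numbers

$$\kappa_x=\sum_yP(y|x,1)\,c_{xy}^2$$

are distinct.

Split state $1$ into two states $1^+$ and $1^-$. Divide every transition into state $1$ equally between them. Multiply the transitions out of $1^\pm$ with input $x$ and output $y$ by $1\pm c_{xy}$. The new channel is strictly positive. Each visit uses a fresh fair sign, so the input–output law is unchanged when the initial state is also split equally.

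Let $b_t$ give mass $(1\pm t)/2$ to $1^\pm$. Then

$$P_{b_t}^v(y)=(1+tc_{v_1y_1})P_{b_0}^v(y).$$

So the second derivative of $\varphi_v(b_t)$ at $t=0$ is $\kappa_{v_1}$, and the new channel is separating.

By the contraction estimate, $\iota_v(b)$ is jointly continuous in the channel, $v$ and $b$. The set of pairs $(v,v')$ with $v_1\ne v_1'$ is compact. Hence all channels in a neighbourhood are separating, and by part (a) almost all of them have $C_f>C$.

Finally, $C$ is continuous by (1), and $C_f$ is lower semicontinuous by (5). So the condition $C_f>C$ is open. ∎
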